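# A short proof of the Li–Yau estimate under a Kato condition on the Ricci curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rose proved a Li–Yau gradient estimate on closed manifolds whose negative Ricci curvature is small in the Kato sense. His proof and Carron's solve an auxiliary nonlinear parabolic equation and then bound its solution. We replace that construction by an explicit formula. The rest of the proof is Bochner's identity, completion of squares and the maximum principle.

One constant in the arXiv statement of Rose's theorem needs correction, as we show by a counterexample. We prove the corrected theorem for all times, under the full original hypothesis and with better constants. We also prove the inequality exactly as printed on the time interval where Rose applies it.

## 1. Known results and what is new

Let $M$ be a closed Riemannian manifold of dimension $n\ge2$. We write $\Delta=\operatorname{div}\nabla$, which is the opposite sign to [R], and $P_t=e^{t\Delta}$. Let $\rho_-\ge0$ be the negative part of the smallest eigenvalue of the Ricci tensor. Throughout, $u$ is a positive solution of $\partial_tu=\Delta u$ for $t>0$.

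Our curvature hypothesis is that, for some $\beta>0$ and $b\geq 0$,

$$\int_0^\beta P_s\rho_-\,ds\le b\quad\text{on }M. \tag{K}$$

This holds in particular for Rose's constant $b=\int_0^\beta\|P_s\rho_-\|_\infty\,ds$.

For $\alpha\in(0,1)$ put

$$\delta=\frac{2(1-\alpha)^2}{n+(1-\alpha)^2},\qquad \kappa=\frac{\delta}{5-\delta}.$$

The inequality under study is

$$\alpha j(t)\frac{|\nabla u|^2}{u^2}-\frac{\partial_tu}{u}\le\frac{n}{(2-\delta)\,\alpha j(t)\,t}. \tag{R}$$

If (R) holds with one value of $j(t)$, it holds with every smaller positive value.

### Known results

Li and Yau [LY] proved estimates of this kind under a constant lower Ricci bound. Zhang and Zhu [ZZ] obtained (R) under integral curvature bounds together with noncollapsing or a heat kernel bound. They apply the maximum principle to $\alpha J|\nabla\log u|^2-\partial_t\log u$, where the weight $J$ solves

$$(\partial_t-\Delta)J=-2\rho_-J-\frac5\delta\frac{|\nabla J|^2}{J},\qquad J(\cdot,0)=1. \tag{1}$$

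The power $J^{-1/\kappa}$ then solves a heat equation with potential $(2/\kappa)\rho_-$.

Rose [R] and Carron [C, §3] showed that this method needs only a Kato condition. Rose's main theorem [R, Theorem 2.1] states that if $b<\kappa$, then (R) holds for all $t>0$ with

$$j_0(t)=(1-b)^{\kappa(1+t/\beta)}.$$

He controls the solution of (1) by perturbation theory for Schrödinger semigroups, the Trotter formula and duality. Carron also solves and estimates an equation of type (1). His result, as stated in [RW, §2.1], is that (K) with $b\le1/(16n)$ implies

$$e^{-2}\frac{|\nabla u|^2}{u^2}-\frac{\partial_tu}u\le\frac{e^2n}{2t}\qquad(0<t\le\beta). \tag{2}$$

The most elementary way I know to construct and bound the solution of (1) uses Duhamel's formula, a Neumann series and the semigroup law. It is written out in [CMT, §3.1].

There is also a less direct route. Carron, Mondello and Tewodrose [CMT] show that if $b<1/(n-2)$, a bounded time change of $M$ satisfies a curvature-dimension condition. Baudoin and Yang [BY, Corollary 7.11] show that Li–Yau inequalities are stable under bounded time changes. This route is much longer and does not give the constants in (R).

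### A necessary correction

The proof of [R, Proposition 2.2] applies a semigroup bound to the potential $(2/\kappa)\rho_-$, but inserts the Kato constant of $\rho_-$. With the factor restored, that proof requires $b<\kappa/2$ and gives (R) with

$$j_1(t)=(1-2b/\kappa)^{\kappa(1+t/\beta)}.$$

The all-time statement with $j_0$ is in fact false (Section 4), so it cannot be proved as printed. These comments refer to the arXiv text of [R]. I have not compared it with the journal version.

### Results

**Theorem 1.** *Let $\gamma\in(0,1)$ and $m>0$ satisfy*

$$n\le4(1-\gamma)+\frac{4(1-\gamma)^2}{m}, \tag{3}$$

*and put $\lambda=2+4/m$. Assume* (K) *with $\lambda b<1$, and set*

$$q=(1-\lambda b)^{2/\lambda},\qquad\mu(t)=\gamma\,q^{\lceil t/\beta\rceil}.$$

*Then for all $t>0$,*

$$\mu(t)\frac{|\nabla u|^2}{u^2}-\frac{\partial_tu}u\le\frac{n+m}{2\mu(t)\,t}.$$

Choosing the parameters gives Rose's theorem in a corrected and sharper form.

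**Corollary 2.** *Let $\alpha\in(0,1)$ and assume* (K) *with $b<\kappa$. Then* (R) *holds for all $t>0$ with*

$$j_*(t)=(1-4b/\delta)^{\frac\delta2(\lceil t/\beta\rceil-1)}.$$

*In particular,* (R) *holds in each of the following cases:*

- (a) *for all $t>0$, with $j(t)=(1-b)^{6t/\beta}$;*
- (b) *for all $t>0$, with $j=j_1$, when $b<\kappa/2$;*
- (c) *for $0<t\le\beta$, with $j=1$, and hence with the printed function $j_0$.*

By (a), the printed theorem becomes true, with its hypothesis unchanged, when the factor $\kappa$ in the exponent of $j_0$ is replaced by $6$. No absolute constant below $1/3$ can be used there (Section 4). Part (b) is everything Rose's argument proves. Part (c) covers the times used for the heat kernel and Betti number bounds in [R].

### What is simpler

We keep the weighted Li–Yau quantity and the power substitution of Zhang and Zhu. Two things change.

1. **No auxiliary equation is solved.** Only a differential inequality for $J$ is needed, and an explicit function of the integral in (K) satisfies it. The bounds on $J$ are then just the hypothesis (K). This removes the existence, regularity and growth questions for (1), so neither Schrödinger semigroups nor a series or fixed point argument is needed. The underlying supersolution is an elementary form of the idea in Khas'minskii's lemma [K], which we do not invoke.

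2. **The Hessian cross term is part of an exact square.** In [ZZ] it is absorbed by Young's inequality, with a loss. Avoiding that loss lets us cover the whole range $b<\kappa$. A related square occurs in the time-change computation of [CMT, §2.3], which follows work of Sturm and of Han and Sturm.

The proof uses only Bochner's formula and the basic properties of $P_t$ on a closed manifold: it solves the heat equation and preserves smoothness, positivity and constants.

## 2. Proof of Theorem 1

We may assume that $u$ is smooth and positive up to $t=0$, by replacing it with $u(\cdot,t+\varepsilon)$ and letting $\varepsilon\to0$. We may also assume that $\int_0^\beta P_sV\,ds\le b$ for some smooth $V\ge\rho_-$. Indeed, a smooth $V$ with $\rho_-\le V\le\rho_-+\varepsilon$ satisfies this with $b+\varepsilon\beta$ in place of $b$, and the conclusion is continuous in $b$.

### Step 1. The weight

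Write $t=i\beta+s$ with $i\in\{0,1,2,\dots\}$ and $0<s\le\beta$. Define

$$w=1-\lambda b+\lambda\int_0^sP_rV\,dr,\qquad J=\mu(t)\,w^{-2/\lambda},\qquad Z=\nabla\log J.$$

On the slab $M\times(i\beta,(i+1)\beta]$, the function $\mu$ is constant and $1-\lambda b\le w\le1$. Hence

$$\mu(t)=\gamma q^{i+1}\le J\le\gamma q^i\le\gamma. \tag{4}$$

Since $\Delta\int_0^sP_rV\,dr=P_sV-V$, we have $(\partial_t-\Delta)w=\lambda V$. The chain rule gives

$$\frac{(\partial_t-\Delta)J}{J}=-\frac{2V}{w}-\Big(1+\frac\lambda2\Big)|Z|^2\le-2\rho_--2\Big(1+\frac1m\Big)|Z|^2. \tag{5}$$

### Step 2. The differential inequality

Put

$$f=\log u,\qquad X=|\nabla f|^2,\qquad y=\langle Z,\nabla f\rangle,\qquad Q=JX-f_t,$$

and let $L=\partial_t-\Delta-2\langle\nabla f,\nabla\,\cdot\,\rangle$. We claim that on each slab

$$LQ\le-\frac{2J}{n+m}\,Q^2\qquad\text{wherever }Q\ge0. \tag{6}$$

The equation $f_t=\Delta f+X$ and Bochner's formula give

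$$Lf_t=0,\qquad LX=-2|\nabla^2f|^2-2\operatorname{Ric}(\nabla f,\nabla f)\le-2|\nabla^2f|^2+2\rho_-X.$$

By the product rule,

$$LQ=J\,LX+X(\partial_t-\Delta)J-2JXy-4J\,\nabla^2f(Z,\nabla f).$$

Insert (5). The curvature terms cancel, and we get

$$
\begin{aligned}
-\frac{LQ}{2J}&\ge|\nabla^2f+Z\otimes\nabla f|^2+\frac{X|Z|^2}{m}+Xy\\
&\ge\frac{(\Delta f+y)^2}{n}+\frac{y^2}{m}+Xy=:E.
\end{aligned}
$$

The second line uses $|S|^2\ge(\operatorname{tr}S)^2/n$ for a 2-tensor $S$, and $y^2\le X|Z|^2$.

Let $\eta=1-J$, so that $\eta\ge1-\gamma$ and $-\Delta f=Q+\eta X$. Suppose $Q\ge0$.

If $y\ge0$, drop the term $Xy$ and apply Cauchy–Schwarz:

$$E\ge\frac{(Q+\eta X-y)^2}{n}+\frac{y^2}{m}\ge\frac{(Q+\eta X)^2}{n+m}\ge\frac{Q^2}{n+m}.$$

If $y<0$, put $A=\eta X-y>0$. Then $(Q+A)^2\ge Q^2+A^2$ and $X=(A+y)/\eta$, so

$$E\ge\frac{Q^2}n+\frac{A^2}n+\frac{Ay}\eta+\Big(\frac1\eta+\frac1m\Big)y^2\ge\frac{Q^2}n+\Big(\frac1\eta+\frac1m-\frac n{4\eta^2}\Big)y^2.$$

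The last bracket is nonnegative by (3). This proves (6).

### Step 3. The maximum principle

Fix $T>0$ and consider $F=tQ$ on $M\times[0,T]$, with $F=0$ at $t=0$. By (4), $J$ can only jump downward as $t$ passes a multiple of $\beta$. Since the slabs are closed on the right, $F$ is upper semicontinuous and attains its maximum.

Suppose this maximum is positive. At a maximum point we have $t>0$, $\nabla F=0$ and $\Delta F\le0$. The time derivative of $F$ from the left exists and is nonnegative. So (6) gives

$$0\le LF=Q+t\,LQ\le Q-\frac{2tJ}{n+m}Q^2.$$

At that point, therefore, $F\le(n+m)/(2J)\le(n+m)/(2\mu(T))$. Whatever the sign of the maximum, it follows that at time $T$

$$T\big(\mu(T)X-f_t\big)\le F\le\frac{n+m}{2\mu(T)}.\qquad\blacksquare$$

## 3. Proof of Corollary 2

Only arithmetic remains. Put

$$\sigma=1-\alpha,\qquad m=\frac{2\sigma^2}{n}<\sigma,\qquad\gamma=\frac{\alpha}{1-m}<1.$$

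Then

$$\delta=\frac{2m}{2+m}\le\min\Big\{m,\frac23\Big\},\qquad\lambda=\frac4\delta,\qquad\frac{n+m}2\le\frac{n+\sigma^2}{2}=\frac n{2-\delta}.$$

To check (3), let $z=2\sigma/n\le\sigma$. Then $1-\gamma=\sigma(1-z)/(1-\sigma z)\ge\sigma/(1+z)$. Hence the right side of (3) is at least

$$\frac{2nz}{1+z}+\frac{2n}{(1+z)^2}=n\,\frac{2z^2+2z+2}{(1+z)^2}\ge n.$$

The hypothesis $b<\kappa$ gives

$$1-\lambda b>\frac{1-\delta}{5-\delta}\ge\frac{1-m}5\ge(1-m)e^{-2}\ge(1-m)^{1+2/m}=(1-m)^{\lambda/2}.$$

Thus $\lambda b<1$ and $q\ge1-m$. It follows that $\mu(t)\ge\alpha q^{\lceil t/\beta\rceil-1}=\alpha j_*(t)$, and Theorem 1 gives (R) with $j_*$.

For the three special cases, note that $j_*(t)\ge q^{t/\beta}$.

(a) We have $\lambda b<4/(5-\delta)\le12/13$. The inequality $1-x\ge e^{-3x}$ holds at both ends of $[0,12/13]$, hence throughout by convexity. So $q\ge e^{-6b}\ge(1-b)^6$.

(b) Since $\delta/(2\kappa)\ge1$, Bernoulli's inequality gives $q^{1/\kappa}=(1-4b/\delta)^{\delta/(2\kappa)}\ge1-2b/\kappa$. So $j_*\ge j_1$.

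(c) On $(0,\beta]$ we have $j_*=1\ge j_0$. $\blacksquare$

**Other choices of parameters.**

- Theorem 1 contains Carron's estimate (2). Take $\gamma=1/2$ and $m=1/n$. If $b\le1/(16n)$, then $\lambda b\le5/16$, so $\mu\ge1/3$ on $(0,\beta]$. Moreover $3(n+m)<e^2n$.
- For $n\ge4$, take equality in (3) and let $\gamma\to0$. Then $\lambda\to n-2$. So the same proof gives an explicit Li–Yau estimate throughout the range $b<1/(n-2)$ considered in [CMT].

## 4. The printed function $j_0$ cannot be used for all times

This section is independent of the proofs above.

**Proposition 3.** *Let $n=3$, $\alpha=1/2$ and $\beta=1/100$. There are a closed hyperbolic $3$-manifold with $b=\int_0^\beta\|P_s\rho_-\|_\infty\,ds<\kappa$ and a positive solution of the heat equation on it for which* (R) *with $j=j_0$ fails at some time.*

*Proof.* We use two classical facts. First, the heat kernel $p_t$ of $\mathbb H^3$ satisfies $p_t(o,o)=(4\pi t)^{-3/2}e^{-t}$ [D, §5.7]. Second, finitely generated linear groups are residually finite [M]. So the fundamental group of a closed hyperbolic $3$-manifold has finite-index subgroups $\Gamma_1\supset\Gamma_2\supset\cdots$ with trivial intersection.

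On the closed manifold $M_i=\Gamma_i\backslash\mathbb H^3$ we have $\rho_-=2$, and so $b=2\beta$. The heat kernel of $M_i$ with pole at the image of $o$ is

$$u_i(x,t)=\sum_{g\in\Gamma_i}p_t(x,go).$$

The convergent series for $\Gamma_1$ dominates all the others. Hence $u_i(o,t)\to p_t(o,o)$ for each $t>0$.

Suppose (R) holds for every $u_i$ and all times, with one continuous function $j>0$. Drop the gradient term, integrate over $[s,t]$ at the point $o$, and let $i\to\infty$:

$$\log\frac{p_s(o,o)}{p_t(o,o)}\le\int_s^t\frac{3\,dr}{(2-\delta)\,\alpha j(r)\,r}.$$

Dividing by $t-s$ and letting $s\uparrow t$ gives

$$t+\frac32\le\frac{3}{(2-\delta)\,\alpha j(t)}\qquad(t>0). \tag{7}$$

For the stated parameters, $\delta=2/13$ and $b=1/50<2/63=\kappa$. Also

$$j_0(5)=(49/50)^{1002/63}\ge(49/50)^{16}\ge1-\frac{16}{50}>\frac23.$$

At $t=5$, inequality (7) would give

$$\frac{13}2\le\frac{13}{4j_0(5)}<\frac{39}8,$$

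which is false. $\blacksquare$

Finally, suppose the theorem holds with $j(t)=(1-b)^{c(1+t/\beta)}$ for an absolute constant $c$. In (7), let $\beta\to0$ and then $\alpha\to1$. This gives $1+2t/3\le e^{2ct}$ for all $t>0$, so $c\ge1/3$. The exponent in Corollary 2(a) is therefore optimal up to an absolute factor.
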